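\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cns}[equation]{Construction}
\newtheorem{notn}[equation]{Convention}
\newtheorem{exa}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\CAT}{\mathrm{CAT}_\infty}
\newcommand{\CATc}{\mathrm{CAT}_\infty^{\mathrm{c}}}
\newcommand{\Mapt}{\Map^{\otimes}}
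\newcommand{\Maptc}{\Map^{\otimes,\mathrm{c}}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\CoSy}{\mathrm{CoSy}^{\mathrm{c}}_B}
\newcommand{\Cgm}{C_{\mathrm{gm}}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}

\title{The Universal Six-Functor Formalism: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Drew and Gallauer that stable
$\A^1$-homotopy theory is initial among all cocomplete coefficient systems.
\end{abstract}

\section{Introduction}

\paragraph{Six operations}
A cohomology theory for schemes usually comes with categories of coefficients,
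such as $\ell$-adic sheaves for $\ell$-adic cohomology or $\mathcal{D}$-modules
for de\,Rham cohomology. As the scheme $X$ varies, these categories $C(X)$ are
related by Grothendieck's six operations. By work of Voevodsky and
Ayoub~\cite{Ayo}, only the inverse image and the tensor product have to be
supplied as data. The remaining operations, at least for quasi-projective
morphisms, result from a short list of axioms. A functor $X\mapsto C(X)$ with
values in symmetric monoidal stable $\infty$-categories which satisfies these
axioms is called a \emph{coefficient system}. One of the axioms provides a left
adjoint $p_\sharp$ to $p^*$ whenever $p:Y\to X$ is smooth. Every smooth
$X$-scheme thus has a homology object $[Y]=p_\sharp\one$ in $C(X)$.

\paragraph{Universality}
The stable $\A^1$-homotopy theory $\SH$ of Morel and Voevodsky is designed to be
generated by such homology objects as freely as possible. For one scheme $X$ at
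a time, this was made precise by Robalo~\cite{Rob}. Drew and
Gallauer~\cite[Theorem~7.14]{DG} proved the corresponding statement for
coefficient systems. Let $B$ be a noetherian scheme of finite dimension, and
write $\CoSy$ for the $\infty$-category of cocomplete coefficient systems on
$B$-schemes of finite type (Definition~\ref{defn:cosy}).

\begin{mainthm}[Drew--Gallauer]
For every $C\in\CoSy$, the space of morphisms $\SH\to C$ is contractible.
\end{mainthm}

The difficulty is one of coherence. The rule $Y\mapsto[Y]$ has to be made
functorial in $Y$, symmetric monoidal and natural in $X$, all at once, and these
data have to be shown to be unique. In the language of~\cite{DG}, the claim is
that $X\mapsto\Sm_X$ is the initial \emph{pullback formalism}. One must then
pass from $\Sm$ to $\SH$.

For the first task, Drew and Gallauer show that pullback formalisms form a
presentable $\infty$-category, construct an action of $\Sm$ on each of them, and
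identify $\Sm$ with the abstract initial object by an explicit homotopy. For the
second, they develop cocompletion, localization, pointing and stabilization of
pullback formalisms. Magen~\cite{Mag} has extended this theory to stacks, for
formalisms with presentable values. He obtains the initial pullback formalism
from the internal higher category theory of Martini and Wolf
(see~\cite[Theorem~1.4.3]{Mag}), and then also proceeds through general
constructions on pullback formalisms.

The proof below needs none of these theories. The first task is reduced to a
single relative Kan extension, and the second to the fact that a limit of
contractible spaces is contractible. As in~\cite{DG}, the $\infty$-categories
$C(X)$ are not assumed to be presentable.

\paragraph{Outline of the argument}
In Section~\ref{sec:pb} we replace schemes by finite tuples of schemes, and a
pullback formalism $C$ by the functor
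$C^\Pi(X_1,\dots,X_n)=\prod_iC(X_i)$. Tensor products become inverse images and
the projection formula becomes base change, so that no monoidal structure is
left to keep track of. In Section~\ref{sec:gm} we prove a Yoneda-type lemma for
functors satisfying base change. It identifies the morphisms $\Sm\to C$ with the
objects in the value of $C^\Pi$ at the final tuple. The final tuple is the empty
one, and the value of $C^\Pi$ there is a point. Hence $\Sm$ is initial.

In Section~\ref{sec:SH} we check that, for a coefficient system $C$, each
functor $\Sm_X\to C(X)$ satisfies the hypotheses of Robalo's theorem. Since the
extensions to $\SH(X)$ are unique, they are automatically natural in $X$. Their
compatibility with $p_\sharp$ is a property, which we test on generators.
Appendix~\ref{sec:app} removes the presentability hypothesis from Robalo's
theorem.

Apart from general facts about $\infty$-categories, we take two things as known.
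Both predate~\cite{DG} and are recalled in Section~\ref{sec:spectra}. One is the
construction of $\SH$ as a coefficient system, which the statement of the
theorem presupposes. The other is Robalo's description of the single
$\infty$-category $\SH(X)$.

\paragraph{Related work}
The ingredients have precedents, and our contribution is the route through them.
The category of tuples comes from Lurie's coCartesian
operad~\cite[\S\,2.4.3]{HA}. Liu and Zheng~\cite{LZ} use it to treat projection
formulas as base change, and both the operad and a projection formula in several
variables appear in~\cite{DG}. Cnossen, Lenz and Linskens~\cite{CLL25} deduce a
lax monoidal universal property of span $2$-categories from a non-monoidal one
in a similar spirit. The statement of the Yoneda-type lemma,
Proposition~\ref{prop:free}, is a case of a theorem of Martini and
Wolf~\cite[Theorem~7.1.13]{MW}; see also~\cite[Proposition~2.20]{CLL24}. We
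prove it directly, guided by the description of arrow categories as free
fibrations~\cite[\S\,4]{GHN}. The arguments of Section~\ref{sec:axioms} are
adapted from the triangulated theory, see~\cite[\S\,2.4 and
Proposition~3.3.4]{CD}.

\paragraph{Notation and conventions}
We follow~\cite{HTT,HA}, and use two universes to distinguish small from large.
We write $\CAT$ for the $\infty$-category of large $\infty$-categories, and
$\CATc$ for the subcategory of those with small colimits and the functors
preserving them. Thus an object of $\CAlg(\CATc)$ is a cocomplete symmetric
monoidal $\infty$-category whose tensor product preserves small colimits in each
variable. Mapping spaces in $\CAlg(\CAT)$ and $\CAlg(\CATc)$, and in
$\infty$-categories of functors with these targets, are denoted by $\Mapt$ and
$\Maptc$. The latter is a union of components of the former. We use without
comment that exchange transformations are compatible with the pasting of
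squares.

\section{Pullback formalisms}
\label{sec:pb}

This section recalls the notion of a pullback formalism from~\cite{DG}, and then
absorbs the monoidal structure into the base category.

\begin{notn}
A \emph{base} is a pair $(S,P)$ consisting of
\begin{itemize}
\item a small ordinary category $S$ with a final object;
\item a subcategory $P\subseteq S$ containing the isomorphisms, such that
pullbacks of $P$-morphisms along arbitrary morphisms exist and lie in $P$.
\end{itemize}
A base $(S,P)$ is fixed in this section and the next.
\end{notn}

\subsection{Adjointability}

\begin{defn}
A functor $F:S^\op\to\CAT$ satisfies \emph{$P$-base change} if $p^*=F(p)$ has a
left adjoint $p_\sharp$ for all $p$ in $P$, and if for every Cartesian square
\begin{equation}
\label{eq:square}
\begin{tikzcd}
t' \ar[r,"f'"] \ar[d,"p'"'] & s' \ar[d,"p"]\\
t \ar[r,"f"] & s
\end{tikzcd}
\end{equation}
with $p$ in $P$, the exchange transformation $p'_\sharp f'^*\to f^*p_\sharp$ is
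invertible. A natural transformation $\phi:F\to G$ between such functors
\emph{commutes with $\sharp$} if the exchange transformation
$p_\sharp\phi\to\phi p_\sharp$ is invertible for all $p$ in $P$. These
transformations form a union of components $\Map_\sharp(F,G)$ of $\Map(F,G)$.
\end{defn}

\begin{defn}
A \emph{pullback formalism} is a functor $C:S^\op\to\CAlg(\CAT)$ which satisfies
$P$-base change and the \emph{projection formula}: the exchange morphism
\[
p_\sharp(N\otimes p^*M)\to p_\sharp N\otimes M
\]
is invertible for all $p:s'\to s$ in $P$, $N\in C(s')$ and $M\in C(s)$. Together
with the symmetric monoidal transformations that commute with $\sharp$, pullback
formalisms form a subcategory $\PB$ of $\Fun(S^\op,\CAlg(\CAT))$.
\end{defn}

\begin{exa}
Let $P_s\subseteq S_{/s}$ be the full subcategory of $P$-morphisms. Pullback
makes $s\mapsto P_s$ a functor $P_\bullet:S^\op\to\CAT$. Each $P_s$ has finite
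products, and pullback preserves them. The Cartesian monoidal structures
therefore lift $P_\bullet$ uniquely to a functor $\Cgm:S^\op\to\CAlg(\CAT)$
\cite[Corollary~2.4.1.9]{HA}. This is the \emph{geometric pullback formalism}.
Here $p_\sharp$ is composition with $p$, and both base change and the projection
formula follow from the pasting law for Cartesian squares.
\end{exa}

\subsection{Tuples}

\begin{cns}
Let $S^\Pi$ be the following category. Its objects are the tuples
$\mathbf{s}=(s_1,\dots,s_n)$ of objects of $S$, with $n\geq0$. A morphism
\[
f:(t_1,\dots,t_m)\to(s_1,\dots,s_n)
\]
consists of a partially defined map $\alpha$ from $\{1,\dots,n\}$ to
$\{1,\dots,m\}$, together with a morphism $f_i:t_{\alpha(i)}\to s_i$ for each
$i$ at which $\alpha$ is defined. Let $P^\Pi$ consist of those $f$ for which
$\alpha$ is an everywhere defined bijection and all $f_i$ lie in $P$.

The opposite of $S^\Pi$ is the operad $(S^\op)^\amalg$
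of~\cite[\S\,2.4.3]{HA}. By~\cite[Theorem~2.4.3.18 and
Proposition~2.4.2.5]{HA}, there is a fully faithful functor
\begin{equation}
\label{eq:Pi}
\Fun(S^\op,\CAlg(\CAT))\hookrightarrow\Fun((S^\Pi)^\op,\CAT),
\qquad C\mapsto C^\Pi.
\end{equation}
Its essential image consists of the functors $F$ for which the evident morphisms
$(s_i)\to\mathbf{s}$ induce equivalences $F(\mathbf{s})\simeq\prod_iF(s_i)$.
Explicitly,
\[
C^\Pi(\mathbf{s})=\prod_{i=1}^nC(s_i),\qquad
f^*(M_1,\dots,M_n)=\Bigl(\bigotimes_{\alpha(i)=j}f_i^*M_i\Bigr)_{1\leq j\leq m}.
\]
\end{cns}

\begin{prop}
\label{prop:tuples}
\begin{enumerate}[(a)]
\item The pair $(S^\Pi,P^\Pi)$ is a base, and its final object is the empty
tuple $()$.
\item There is an equivalence $(\Cgm)^\Pi\simeq(P^\Pi)_\bullet$.
\item If $C$ and $C'$ are pullback formalisms, then $C^\Pi$ and $C'^\Pi$ satisfy
$P^\Pi$-base change, and $\Map_\PB(C,C')\simeq\Map_\sharp(C^\Pi,C'^\Pi)$.
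\end{enumerate}
\end{prop}

\begin{proof}
(a) The empty tuple is visibly final. Up to a permutation, a $P^\Pi$-morphism is
a tuple $(p_i:s'_i\to s_i)_i$ of $P$-morphisms. Given
$f:\mathbf{t}\to\mathbf{s}$, form the products
\begin{equation}
\label{eq:pullback}
(t'_j\to t_j)=\prod_{\alpha(i)=j}f_i^*(p_i)\quad\text{in }P_{t_j}.
\end{equation}
To lift a morphism $g:\mathbf{u}\to\mathbf{t}$ to $\mathbf{t}'$ is to lift each
component $(fg)_i$ that is defined through $p_i$. This is the same as to lift
$fg$ to $\mathbf{s}'$. So $\mathbf{t}'\to\mathbf{t}$ is the required pullback,
and it lies in $P^\Pi$.

(b) We have $(P^\Pi)_{\mathbf{s}}\simeq\prod_iP_{s_i}$. Hence $(P^\Pi)_\bullet$
is the image under~\eqref{eq:Pi} of a lift of $P_\bullet$ to $\CAlg(\CAT)$.
By~\eqref{eq:pullback}, the monoidal structures of this lift are Cartesian, so
the lift is $\Cgm$.

(c) The left adjoints exist and are computed componentwise. Every
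$P^\Pi$-morphism is a composite of permutations and of morphisms of the form
$(p,\id,\dots,\id)$ with $p:s'_1\to s_1$ in $P$. It therefore suffices to check
base change for the latter, along an arbitrary $f:\mathbf{t}\to\mathbf{s}$.

The components of $f^*$ which do not involve the first variable contribute
identities to the exchange transformation. This leaves only the component
$j=\alpha(1)$, when it is defined. Let $p':t'_j\to t_j$ and $f'_1:t'_j\to s'_1$
be the projections from $t'_j=t_j\times_{s_1}s'_1$. Given an object
$(N,M_2,\dots,M_n)$, let $M\in C(t_j)$ be the tensor product of the $f_i^*M_i$
with $i\neq1$ and $\alpha(i)=j$. As a functor of the first variable, the $j$th
component of $f^*$ is $f_1^*$ followed by $-\otimes M$. Its exchange morphism is
accordingly the composite
\[
p'_\sharp(f_1'^*N\otimes p'^*M)\longrightarrow
p'_\sharp f_1'^*N\otimes M\longrightarrow
f_1^*p_\sharp N\otimes M.
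\]
The first arrow is invertible by the projection formula for $C$, and the second
by base change for $C$.

Finally, the components of $\phi^\Pi$ are products of components of $\phi$.
Hence $\phi^\Pi$ commutes with $\sharp$ if and only if $\phi$ does, and the last
claim follows because~\eqref{eq:Pi} is fully faithful.
\end{proof}

\section{Geometric pullback formalism}
\label{sec:gm}

We now show that $\Cgm$ is initial. The work is done by the following statement,
in which no monoidal structure appears.

\begin{prop}
\label{prop:free}
Let $e$ be the final object of $S$, and let $F:S^\op\to\CAT$ satisfy $P$-base
change. Then evaluation at $\id_e\in P_e$ is an equivalence
\[
\Map_\sharp(P_\bullet,F)\xrightarrow{\ \sim\ }F(e)^\simeq
\]
onto the space of objects of $F(e)$.
\end{prop}

\subsection{Extension from the identities}

\begin{notn}
Let $\rho:\cF\to S$ be the Cartesian fibration classified by $F$. An edge
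$(s',N)\to(s,M)$ over $p:s'\to s$ is a morphism $N\to p^*M$. If $p$ lies in $P$,
this edge is $\rho$-coCartesian exactly when the adjoint morphism
$p_\sharp N\to M$ is invertible~\cite[Corollary~5.2.2.4]{HTT}. We call the
coCartesian edges over $P$-morphisms \emph{sharp}. Every $P$-morphism has a
sharp lift with prescribed source, given by the unit $N\to p^*p_\sharp N$.

The Cartesian fibration classified by $P_\bullet$ is the target functor
$\cO\to S$, where $\cO\subseteq\Fun(\Delta^1,S)$ is the full subcategory of
$P$-morphisms. Its Cartesian edges are the Cartesian squares. Its sharp edges
are, up to isomorphism, the edges $(\id,p):q\to pq$ with $p$ and $q$ in $P$. In
particular, each $p:s'\to s$ in $P$ receives a sharp edge
\[
\epsilon_p=(\id_{s'},p):\id_{s'}\to p.
\]
We regard $S$ as a full subcategory of $\cO$ by means of $s\mapsto\id_s$.
\end{notn}

\begin{rmk}
\label{rmk:unstraighten}
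By unstraightening~\cite[Theorem~3.2.0.1]{HTT}, transformations
$\phi:P_\bullet\to F$ correspond to functors $\Phi:\cO\to\cF$ over $S$ which
preserve Cartesian edges. The image under $\Phi$ of the sharp edge $q\to pq$ is
adjoint to the exchange morphism $p_\sharp\phi(q)\to\phi(p_\sharp q)$. Thus
$\Map_\sharp(P_\bullet,F)$ is the space of functors $\cO\to\cF$ over $S$ which
preserve both Cartesian and sharp edges.
\end{rmk}

\begin{lem}
\label{lem:kan}
Restriction to $S\subseteq\cO$ is an equivalence from the $\infty$-category of
functors $\Phi:\cO\to\cF$ over $S$ which preserve sharp edges to the
$\infty$-category of sections of $\rho$.
\end{lem}

\begin{proof}
We have $\epsilon_{pq}=(\id,p)\circ\epsilon_q$. By the cancellation property of
coCartesian edges~\cite[Proposition~2.4.1.7]{HTT}, $\Phi$ preserves sharp edges
if and only if all the edges $\Phi(\epsilon_p)$ are coCartesian.

For $p:s'\to s$, a morphism $\id_t\to p$ is just a morphism $t\to s'$. Hence
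$\epsilon_p$ is a final object of $S\times_\cO\cO_{/p}$. A $\rho$-colimit of a
diagram whose index category has a final object is given by a coCartesian edge
out of the value at that object~\cite[Example~4.3.1.4 and
Proposition~4.3.1.7]{HTT}. Therefore $\Phi$ preserves sharp edges if and only if
it is a $\rho$-left Kan extension of $\Phi|_S$. Moreover, the $\rho$-colimits
needed to extend an arbitrary section exist, because sharp lifts do. The lemma
now follows from the existence and uniqueness of relative Kan
extensions~\cite[Proposition~4.3.2.15]{HTT}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $\Phi:\cO\to\cF$ be a functor over $S$ which preserves sharp edges. We claim
that $\Phi$ preserves Cartesian edges if and only if $\Phi|_S$ is a Cartesian
section. The condition is necessary because every edge of $S$ is Cartesian in
$\cO$.

Conversely, suppose that $\Phi|_S$ is Cartesian, and consider a Cartesian edge
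$(f',f):p'\to p$ as in~\eqref{eq:square}. Put $N=\Phi(\id_{s'})$. Then $\Phi$
takes the commutative square on the left to one of the form shown on the right:
\[
\begin{tikzcd}
\id_{t'} \ar[r,"{(f',f')}"] \ar[d,"\epsilon_{p'}"'] &
\id_{s'} \ar[d,"\epsilon_p"]\\
p' \ar[r,"{(f',f)}"] & p
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
(t',f'^*N) \ar[r] \ar[d] & (s',N) \ar[d]\\
(t,p'_\sharp f'^*N) \ar[r] & (s,p_\sharp N)
\end{tikzcd}
\]
Here the top edge is Cartesian and the vertical edges are sharp. The bottom edge
is a morphism $p'_\sharp f'^*N\to f^*p_\sharp N$. Since the square commutes,
this morphism is adjoint to the morphism
$f'^*N\to f'^*p^*p_\sharp N\simeq p'^*f^*p_\sharp N$ induced by the unit. It is
thus the exchange morphism, which is invertible by base change. So the bottom
edge is Cartesian, and the claim is proved.

By Remark~\ref{rmk:unstraighten} and Lemma~\ref{lem:kan}, it follows that
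$\Map_\sharp(P_\bullet,F)$ is the space of Cartesian sections of $\rho$. These
sections form the $\infty$-category
$\lim_{S^\op}F$~\cite[Corollary~3.3.3.2]{HTT}, and this limit is $F(e)$ because
$e$ is final in $S$.
\end{proof}

\subsection{Initiality}

We can now recover~\cite[Theorem~3.26]{DG}.

\begin{thrm}
\label{thm:gm}
For every pullback formalism $C$, the space $\Map_\PB(\Cgm,C)$ is contractible.
\end{thrm}

\begin{proof}
Use Proposition~\ref{prop:tuples}, and then Proposition~\ref{prop:free} for the
base $(S^\Pi,P^\Pi)$:
\[
\Map_\PB(\Cgm,C)\simeq\Map_\sharp\bigl((P^\Pi)_\bullet,C^\Pi\bigr)
\simeq C^\Pi()^\simeq.
\]
The last term is an empty product.
\end{proof}

\section{Stable motivic homotopy theory}
\label{sec:SH}

We specialize to schemes. After recalling the objects that occur in the main
theorem, we verify the hypotheses of Robalo's theorem in
Section~\ref{sec:axioms} and conclude in Section~\ref{sec:main}.

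\begin{notn}
From now on:
\begin{itemize}
\item $B$ is a noetherian scheme of finite Krull dimension;
\item $S=\Sch_B$ is the category of $B$-schemes of finite type, and $P$ consists
of the smooth morphisms;
\item the geometric pullback formalism is written $\Sm:X\mapsto\Sm_X$;
\item $[-]:\Sm\to C$ is the morphism to a pullback formalism $C$ provided by
Theorem~\ref{thm:gm}, with components $[-]_X:\Sm_X\to C(X)$.
\end{itemize}
\end{notn}

\subsection{Coefficient systems}

The following restates~\cite[Definitions~7.5 and~7.7]{DG}.

\begin{defn}
\label{defn:cosy}
A \emph{cocomplete coefficient system} is a pullback formalism
$C:\Sch_B^\op\to\CAlg(\CATc)$ with stable values and with the following
properties.
\begin{enumerate}[(1)]
\item \textbf{(Right adjoints)} Each $f^*$ has a right adjoint $f_*$, and each
$C(X)$ is closed.
\item \textbf{(Localization)} If $i:Z\to X$ is a closed immersion with open
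complement $j:U\to X$, then $i_*$ is an equivalence from $C(Z)$ onto the kernel
of $j^*$.
\item \textbf{(Homotopy invariance)} For the projection $\pi:\A^1_X\to X$, the
functor $\pi^*$ is fully faithful.
\item \textbf{(Stability)} For the zero section $\sigma:X\to\A^1_X$, the functor
$\pi_\sharp\sigma_*$ is an autoequivalence of $C(X)$.
\end{enumerate}
These are the objects of $\CoSy$. Its morphisms are the morphisms of pullback
formalisms whose components preserve small colimits.
\end{defn}

\subsection{Motivic spectra}
\label{sec:spectra}

A \emph{Nisnevich square} over a scheme $Y$ is the Cartesian square formed from
an open immersion $U\to Y$ and an \'etale morphism $V\to Y$ which is an
isomorphism over the reduced closed complement of $U$.

\begin{defn}
Let $X\in\Sch_B$, and let $D\in\CAlg(\CATc)$ be pointed. A symmetric monoidal
functor $F:\Sm_X\to D$ is \emph{motivic} if
\begin{enumerate}[label=(M\arabic*)]
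\item\label{M1} $F(\emptyset)$ is initial, and $F$ takes Nisnevich squares to
pushout squares;
\item\label{M2} $F$ inverts the projection $\A^1_Y\to Y$ for all $Y\in\Sm_X$;
\item\label{M3} the cofiber of $F(\infty):F(X)\to F(\PP^1_X)$ is
$\otimes$-invertible.
\end{enumerate}
\end{defn}

\begin{rmk}
The presentably symmetric monoidal $\infty$-category $\SH(X)$ is obtained from
presheaves on $\Sm_X$ by imposing Nisnevich excision and $\A^1$-invariance,
passing to pointed objects, and $\otimes$-inverting $(\PP^1_X,\infty)$. For the
schemes considered here, Nisnevich excision is equivalent to
hyperdescent~\cite[\S\,3, Proposition~1.16]{MV}, so this agrees with the
definition in~\cite{DG}. We write $h_X:\Sm_X\to\SH(X)$ for the functor
$Y\mapsto\Sigma^\infty Y_+$, and $T_X$ for the cofiber of $h_X(\infty)$. We use
the following two facts.
\begin{enumerate}[label=(SH\arabic*),leftmargin=*]
\item\label{SH1} The functor $\SH$ is a cocomplete coefficient system, and the
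$h_X$ form a morphism of pullback formalisms $h:\Sm\to\SH$. The second assertion
records how $f^*$, $\otimes$ and $p_\sharp$ are constructed on $\SH$, namely by
extending the corresponding operations on smooth schemes. See~\cite{MV}
and~\cite[\S\,4.5]{Ayo}, and~\cite[Appendix~C]{Hoy} for an account in the
language of $\infty$-categories.
\item\label{SH2} If $D\in\CAlg(\CATc)$ is pointed and presentable, then
restriction along $h_X$ identifies $\Maptc(\SH(X),D)$ with the space of motivic
functors $\Sm_X\to D$ \cite[Corollary~2.39]{Rob}.
\end{enumerate}
\end{rmk}

We need~\ref{SH2} for targets which are merely cocomplete. This extension is
proved in Appendix~\ref{sec:app}, along with the familiar description of the
generators of $\SH(X)$.

\begin{prop}
\label{prop:fiber}
Let $X\in\Sch_B$.
\begin{enumerate}[(a)]
\item For every pointed $D\in\CAlg(\CATc)$, the restriction map
\[
\Maptc(\SH(X),D)\to\Mapt(\Sm_X,D)
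\]
is an equivalence onto the components of the motivic functors.
\item The objects $h_X(Y)\otimes T_X^{\otimes n}$, with $Y\in\Sm_X$ and
$n\in\mathbb{Z}$, generate $\SH(X)$ under small colimits.
\end{enumerate}
\end{prop}

\subsection{Excision, homotopy invariance and stability}
\label{sec:axioms}

\begin{prop}
\label{prop:motivic}
If $C\in\CoSy$, then $[-]_X:\Sm_X\to C(X)$ is motivic for every $X\in\Sch_B$.
\end{prop}

\begin{proof}
We use throughout that $[-]$ commutes with the functors $f^*$ and $p_\sharp$,
and that these functors are exact on $C$. In the notation of the localization
axiom, we have
\begin{equation}
\label{eq:loc}
j^*M\simeq0\quad\Longrightarrow\quad M\simeq i_*i^*M.
\end{equation}
In particular, $i^*$ and $j^*$ are jointly conservative. The same axiom, applied
to $Z=X=\emptyset$, gives $C(\emptyset)\simeq0$.

\ref{M1} The object $[\emptyset]_X$ comes from $C(\emptyset)$ by a left adjoint,
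and so it is zero. Consider a Nisnevich square over $Y$, where $p:Y\to X$ is
smooth. Its image under $[-]_X$ is obtained from its image under $[-]_Y$ by
applying $p_\sharp$, so we may assume that $Y=X$. By joint conservativity, it
suffices to treat the base changes of the square to the open subscheme $U$ and
to its reduced closed complement. Each of these two squares of schemes has a
pair of parallel isomorphisms, so its image is a pushout square.

\ref{M2} Again we may assume that $Y=X$. The projection $\A^1_X\to X$ is the
counit $\pi_\sharp\pi^*\one\to\one$ in $\Sm_X$. Its image is the corresponding
counit in $C(X)$, which is invertible because $\pi^*$ is fully faithful.

\ref{M3} Let $K\in C(\A^1_X)$ be the cofiber of
$[\A^1_X\setminus0]_{\A^1_X}\to\one$. Apply~\ref{M2} to
$\PP^1_X\setminus0\cong\A^1_X$, and~\ref{M1} to the standard covering of
$\PP^1_X$. This gives, in $C(X)$,
\[
\cofib\bigl([X]\xrightarrow{\infty}[\PP^1_X]\bigr)
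\simeq\cofib\bigl([\PP^1_X\setminus0]\to[\PP^1_X]\bigr)
\simeq\cofib\bigl([\A^1_X\setminus0]\to[\A^1_X]\bigr)
\simeq\pi_\sharp K.
\]
The object $K$ restricts to zero on $\A^1_X\setminus0$, and
$\sigma^*K\simeq\cofib([\emptyset]\to\one)\simeq\one$. For $M\in C(X)$,
\eqref{eq:loc} therefore yields $K\otimes\pi^*M\simeq\sigma_*M$. By the
projection formula,
\[
\pi_\sharp K\otimes M\simeq\pi_\sharp\sigma_*M.
\]
By the stability axiom, the right-hand side is equivalent to $\one$ for some
$M$. Hence $\pi_\sharp K$ is $\otimes$-invertible.
\end{proof}

\subsection{Main result}
\label{sec:main}

\begin{thrm}
\label{thm:main}
For every $C\in\CoSy$, the space of morphisms $\SH\to C$ is contractible. That
is, $\SH$ is an initial object of $\CoSy$.
\end{thrm}

Fix $C\in\CoSy$. The proof rests on two properties of the restriction map
\[
r:\Maptc(\SH,C)\to\Mapt(\Sm,C),\qquad\phi\mapsto\phi h.
\]
Both sides are spaces of natural transformations of functors on $\Sch_B^\op$,
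with no condition concerning $\sharp$.

\begin{lem}
\label{lem:fiber}
The fiber of $r$ over $[-]$ is contractible.
\end{lem}

\begin{proof}
A space of natural transformations is the end of the mapping spaces between the
values~\cite[Proposition~5.1]{GHN}. Also, a transformation $\phi:\SH\to C$ has
colimit-preserving components if and only if all the functors $f^*\phi_X$
preserve colimits. Thus $r$ is the limit of the restriction maps
\[
r_f:\Maptc(\SH(X),C(Y))\to\Mapt(\Sm_X,C(Y)),
\]
where $f:Y\to X$ runs through the twisted arrow category of $\Sch_B$. The fiber
of $r$ over $[-]$ is then the limit of the fibers of $r_f$ over
$f^*\circ[-]_X$. The functor $f^*\circ[-]_X$ is motivic, by
Proposition~\ref{prop:motivic} and because $f^*$ is symmetric monoidal and
preserves colimits. By Proposition~\ref{prop:fiber}(a), all these fibers are
contractible, and hence so is their limit.
\end{proof}

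\begin{lem}
\label{lem:sharp}
A transformation $\phi\in\Maptc(\SH,C)$ commutes with $\sharp$ if and only if
$\phi h$ does.
\end{lem}

\begin{proof}
Let $p:Y\to X$ be smooth. Let $\mathcal{E}$ be the class of objects
$N\in\SH(Y)$ for which the exchange morphism
$\beta_N:p_\sharp\phi N\to\phi p_\sharp N$ is invertible. By~\ref{SH1}, $h$
commutes with $\sharp$. Hence $\phi h$ commutes with $p_\sharp$ exactly when
$\mathcal{E}$ contains the image of $h_Y$. We have to show that $\mathcal{E}$ is
then all of $\SH(Y)$.

The class $\mathcal{E}$ is closed under small colimits. It is also closed under
tensoring with $p^*M$, for any $M\in\SH(X)$. Indeed, the projection formulas in
$C$ and $\SH$ give the vertical equivalences in the square
\[
\begin{tikzcd}[column sep=huge]
p_\sharp\phi(N\otimes p^*M) \ar[r,"\beta_{N\otimes p^*M}"] \ar[d,"\sim"'] &
\phi p_\sharp(N\otimes p^*M) \ar[d,"\sim"]\\
p_\sharp\phi N\otimes\phi M \ar[r,"\beta_N\otimes\id"] &
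\phi p_\sharp N\otimes\phi M,
\end{tikzcd}
\]
and the square commutes because both composites are adjoint to
$\phi(\eta\otimes\id_{p^*M})$, where $\eta:N\to p^*p_\sharp N$ is the unit. Since
$T_Y^{\otimes n}\simeq p^*(T_X^{\otimes n})$ for all $n\in\mathbb{Z}$, we
conclude by Proposition~\ref{prop:fiber}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sharp}, the space of morphisms $\SH\to C$ in $\CoSy$ is the
preimage under $r$ of $\Map_\PB(\Sm,C)$. By Theorem~\ref{thm:gm}, the latter is
a contractible component of $\Mapt(\Sm,C)$, containing $[-]$. Its preimage is
therefore equivalent to the fiber of $r$ over $[-]$, which is contractible by
Lemma~\ref{lem:fiber}.
\end{proof}

\appendix

\section{Cocomplete targets}
\label{sec:app}

Here we deduce Proposition~\ref{prop:fiber} from~\ref{SH2}. The idea is to
present $\SH(X)$ by a small set of generators and relations, since such a
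presentation describes the functors to any cocomplete target. For a related
statement about $\otimes$-inversion, see~\cite[\S\,4.1]{BH}.

\begin{cns}
Write $\Sym(K)$ for the free symmetric monoidal $\infty$-category on $K$.
Starting from $\Sm_X$, form three successive pushouts in $\CAlg(\CAT)$.
\begin{enumerate}[(i)]
\item Along $\Sym(\partial\Delta^1)\to\Sym(\Delta^1)$, adjoin a morphism
$z:X\to\emptyset$.
\item Along $\Sym(\Lambda^2_0)\to\Sym((\Lambda^2_0)^{\triangleright})$, adjoin a
commutative square completing the span
$\emptyset\xleftarrow{z}X\xrightarrow{\infty}\PP^1_X$. Call its last vertex
$\tau$.
\item Along the group completion $\Sym(\Delta^0)\to\Sym(\Delta^0)^{\mathrm{gp}}$,
make $\tau$ $\otimes$-invertible.
\end{enumerate}
Call the result $A$. Pushouts of commutative algebras are relative tensor
products, computed by the bar construction. Hence $A$ is essentially small, and
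each of its objects is equivalent to $Y\otimes\tau^{\otimes n}$ for some
$Y\in\Sm_X$ and $n\in\mathbb{Z}$.

We call the following cocones in $A$ \emph{distinguished}: the object
$\emptyset$, as a cocone on the empty diagram; the projections $\A^1_Y\to Y$, as
cocones on one-object diagrams; the Nisnevich squares; and the square adjoined
in~(ii). Give the $\infty$-category $\mathcal{P}(A)$ of presheaves the Day
convolution product. Each distinguished cocone determines a morphism in
$\mathcal{P}(A)$, from the colimit of its base to its tip. Let $W$ be the small
set of tensor products of these morphisms with objects of $A$, and let $E$ be
the localization of $\mathcal{P}(A)$ at $W$. As $W$ is stable under tensoring
with representables, $E$ is presentably symmetric monoidal and the localization
functor is symmetric monoidal
(\cite[Proposition~5.5.4.15]{HTT}, \cite[Proposition~2.2.1.9]{HA}).
\end{cns}

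\begin{proof}[Proof of Proposition~\ref{prop:fiber}]
Let $D\in\CAlg(\CATc)$. We have
$\Maptc(\mathcal{P}(A),D)\simeq\Mapt(A,D)$ by~\cite[Remark~4.8.1.9]{HA}. The
morphisms inverted by a colimit-preserving functor form a strongly saturated
class, so such a functor inverts all $W$-equivalences as soon as it inverts $W$.
By the universal property of symmetric monoidal
localization~\cite[Proposition~4.1.7.4]{HA}, it follows that $\Maptc(E,D)$ is
the space of symmetric monoidal functors $A\to D$ which take distinguished
cocones to colimit cocones. None of this requires $D$ to be presentable.

Now let $D$ be pointed. A functor $A\to D$ of this kind amounts to a symmetric
monoidal functor $F:\Sm_X\to D$ satisfying~\ref{M1} and~\ref{M2}, together with
the following data.
\begin{enumerate}[(i)]
\item A morphism $F(X)\to F(\emptyset)$. This is a contractible choice, since
$F(\emptyset)$ is a zero object.
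\item A pushout of $F(\emptyset)\leftarrow F(X)\to F(\PP^1_X)$. This too is a
contractible choice, and the pushout is the cofiber of $F(\infty)$.
\item An extension to $\Sym(\Delta^0)^{\mathrm{gp}}$ of the functor classifying
that cofiber. The space of these is contractible if the cofiber is
$\otimes$-invertible, and empty otherwise.
\end{enumerate}
So restriction along $\Sm_X\to E$ identifies $\Maptc(E,D)$ with the space of
motivic functors.

Next, $E$ is itself pointed. Indeed, the image $0\in E$ of $\emptyset$ is
initial, and so is $M\otimes0$ for every $M\in E$. The morphisms
$z:\one\to0\simeq0\otimes0$ and $0\otimes0\to\one$ exhibit $0$ as its own dual;
the triangle identities hold because $\Map(0,0)$ is contractible. Hence
$\Map(M,0)\simeq\Map(M\otimes0,\one)$ is contractible, and $0$ is final.

By~\ref{SH2}, the functors $\Sm_X\to E$ and $h_X$ now have the same universal
property among pointed presentably symmetric monoidal $\infty$-categories.
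Therefore $E\simeq\SH(X)$ under $\Sm_X$, which proves~(a). This equivalence
takes $\tau$ to $T_X$, and the objects of $A$ generate $E$ under small colimits.
This proves~(b).
\end{proof}

\begin{thebibliography}{CLL25}

\bibitem[Ayo07]{Ayo}
J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles
\'evanescents dans le monde motivique, I and II}, Ast\'erisque \textbf{314} and
\textbf{315} (2007).

\bibitem[BH21]{BH}
T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory},
Ast\'erisque \textbf{425} (2021).

\bibitem[CD19]{CD}
D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed
motives}, Springer Monographs in Mathematics, Springer, 2019.

\bibitem[CLL24]{CLL24}
B.~Cnossen, T.~Lenz and S.~Linskens, \emph{Parametrized (higher) semiadditivity
and the universality of spans}, arXiv:2403.07676.

\bibitem[CLL25]{CLL25}
B.~Cnossen, T.~Lenz and S.~Linskens, \emph{Universality of span 2-categories and
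the construction of 6-functor formalisms}, arXiv:2505.19192.

\bibitem[DG22]{DG}
B.~Drew and M.~Gallauer, \emph{The universal six-functor formalism},
Ann.\ K-Theory \textbf{7} (2022), no.~4, 599--649.

\bibitem[GHN17]{GHN}
D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations
in $\infty$-categories}, Doc.\ Math.\ \textbf{22} (2017), 1225--1266.

\bibitem[Hoy14]{Hoy}
M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier
trace formula}, Algebr.\ Geom.\ Topol.\ \textbf{14} (2014), 3603--3658.

\bibitem[LZ12]{LZ}
Y.~Liu and W.~Zheng, \emph{Enhanced six operations and base change theorem for
higher Artin stacks}, arXiv:1211.5948.

\bibitem[HTT]{HTT}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies
\textbf{170}, Princeton University Press, 2009.

\bibitem[HA]{HA}
J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[Mag25]{Mag}
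R.~Magen, \emph{Universal properties and constructions of pullback formalisms in
terms of invariance and stability}, arXiv:2510.17702.

\bibitem[MW24]{MW}
L.~Martini and S.~Wolf, \emph{Colimits and cocompletions in internal higher
category theory}, Higher Structures \textbf{8} (2024).

\bibitem[MV99]{MV}
F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes},
Publ.\ Math.\ IH\'ES \textbf{90} (1999), 45--143.

\bibitem[Rob15]{Rob}
M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative
motives}, Adv.\ Math.\ \textbf{269} (2015), 399--550.

\end{thebibliography}

\end{document}
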